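\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\ham}{\mathfrak{ham}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pf}{Pf}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

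\begin{document}

\begin{abstract}
By a theorem of Banyaga, a smooth path of Hamiltonian diffeomorphisms of a symplectic manifold is generated by a time-dependent function. Whether this holds for Poisson manifolds has been an open question. We prove that, on any Poisson manifold, the velocities of such paths are exactly the limits of Hamiltonian vector fields. It follows that Banyaga's theorem holds on a closed Poisson manifold if and only if its first Poisson cohomology is Hausdorff. This condition can fail for a constant structure on the three-torus. In contrast, every one-parameter group of Hamiltonian diffeomorphisms is generated by a function, with no hypothesis on the Poisson structure.
\end{abstract}

\title{Smooth paths of Hamiltonian diffeomorphisms of a Poisson manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

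On a Poisson manifold $(M,\pi)$, each function $f$ has a Hamiltonian vector field $X_f=\pi^\sharp df$. A \emph{Hamiltonian isotopy} is the flow of $X_{H_t}$ for a smooth, compactly supported, time-dependent function $H_t$. The time-one maps of these isotopies form the group $\Ham(M,\pi)$. Using closed one-forms in place of the forms $dH_t$ gives the group $\Ham_{\loc}(M,\pi)$ of locally Hamiltonian diffeomorphisms.

If $\varphi_t$ is a smooth path in $\Ham(M,\pi)$, then each $\varphi_t$ is the endpoint of some Hamiltonian isotopy, but nothing is assumed about how that isotopy varies with $t$. We ask which Poisson manifolds have the following property, where paths are always supported in a fixed compact set.

\begin{property}[H]
Every smooth path in $\Ham(M,\pi)$ that starts at the identity is a Hamiltonian isotopy.
\end{property}

Banyaga \cite{Ban} proved that symplectic manifolds have property (H); see also \cite[Chapter 10]{MS}. This is what identifies the Hamiltonian vector fields as the Lie algebra of the Hamiltonian group. The proof uses the flux homomorphism, which is not available on a general Poisson manifold. Smilde \cite[\S1.3]{Smi} records two open questions in this direction.
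\begin{itemize}
\item Is the velocity of a smooth path of (locally) Hamiltonian diffeomorphisms (locally) Hamiltonian?
\item If a time-dependent vector field is Hamiltonian at each time, is it generated by a smooth time-dependent function?
\end{itemize}
We answer both. For simplicity, we state the results here for closed $M$, writing $\ham$ for the space of Hamiltonian vector fields with the $C^\infty$ topology.
\begin{enumerate}[label=(\Alph*)]
\item \label{item:A} The velocities of smooth paths in $\Ham(M,\pi)$ are exactly the elements of the closure of $\ham$ (Theorem \ref{thm:velocity}).
\item \label{item:B} Property (H) holds if and only if $\ham$ is closed, that is, if and only if the Poisson cohomology $H^1_\pi(M)$ is Hausdorff. The same condition is necessary and sufficient for a positive answer to each of the two questions (Theorem \ref{thm:criterion}, Corollary \ref{cor:closed}).
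\item \label{item:C} If the flow of a vector field $X$ lies in $\Ham(M,\pi)$ at uncountably many times, then $X$ is Hamiltonian (Theorem \ref{thm:flow}).
\end{enumerate}
We prove compactly supported versions on arbitrary manifolds, and we treat $\Ham_{\loc}(M,\pi)$ at the same time.

In general, then, both questions have a negative answer. The structure $(\partial_x+\mu\partial_y)\wedge\partial_z$ on the three-torus has property (H) exactly when $\mu$ is not a Liouville number. When it is one, there is a smooth loop of Hamiltonian diffeomorphisms whose velocity is not Hamiltonian at any time (Example \ref{ex:torus}). There are also counterexamples on every manifold of dimension at least two (Example \ref{ex:ball}). On the other hand, property (H) holds for every closed Poisson manifold with finite-dimensional $H^1_\pi(M)$, and for every real-analytic Poisson structure that is nondegenerate on a dense set (Corollaries \ref{cor:closed} and \ref{cor:analytic}). The counterexamples are elementary. The substance of the paper is in \ref{item:A} and \ref{item:C}, which need no regularity or integrability of $\pi$.

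Earlier work treats special classes of Poisson manifolds. Rybicki \cite{Ryb} introduced a flux homomorphism for regular Poisson manifolds, and Xu \cite{Xu} did so for Lagrangian bisections of a symplectic groupoid. The closest results are those of Smilde \cite{Smi}. He showed, among other things, that $\Ham_{\loc}(M,\pi)$ is an initial Lie subgroup of the diffeomorphism group for log-symplectic and elliptic symplectic manifolds. This contains the locally Hamiltonian case of Corollary \ref{cor:analytic} for those two classes. One cannot hope to argue in general by contracting small loops in the Poisson diffeomorphism group, since M\u{a}rcu\c{t} \cite{Mar} showed that this group need not be locally path-connected.

Our proof of \ref{item:A} has two ingredients. First, the space of Hamiltonians has a countable base. This implies that, for all but countably many $t$, there are times $t_n\to t$ such that $\varphi_{t_n}\varphi_t^{-1}$ is generated by a Hamiltonian tending to zero. The countable set of exceptions is later removed by continuity. The same pattern, countability followed by continuity, is used by Hector, Mac\'ias-Virg\'os and Sanmart\'in-Carb\'on \cite{HMS} and by Miyamoto \cite{Miy} to descend basic forms to leaf spaces.

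These Hamiltonians may tend to zero far more slowly than $t_n-t$, so an error term quadratic in the Hamiltonian would be useless. The second ingredient is a relative estimate: a diffeomorphism generated by a small Hamiltonian differs from the identity by a Hamiltonian vector field, up to an error that is small \emph{compared with its displacement}. We obtain it from the symplectic realization of Crainic and M\u{a}rcu\c{t} \cite{CM}, in the form given by Frejlich and M\u{a}rcu\c{t} \cite{FM}.

Section \ref{sec:ham} fixes notation for Hamiltonian diffeomorphisms, and Section \ref{sec:spray} collects what we need about Poisson sprays. The main theorems and the examples are in Section \ref{sec:paths}. Appendix \ref{sec:frechet} lists three facts about Fr\'echet spaces.

\section{Hamiltonian diffeomorphisms}
\label{sec:ham}

For background on Poisson geometry, see \cite{CFM}. Manifolds are Hausdorff, second-countable and without boundary. We put $\pi^\sharp\beta=\pi(\beta,\cdot)$. Convergence of maps and tensors means uniform convergence of all derivatives on compact sets. For compact $K\subseteq M$, the vector fields that vanish off $K$ form a Fr\'echet space $\X_K$.

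To handle both groups at once, let $(E,\delta)$ be one of the following pairs.
\begin{itemize}
\item In the \emph{Hamiltonian case}, $E=C_c^\infty(M)$ and $\delta=d$.
\item In the \emph{locally Hamiltonian case}, $E$ is the space of compactly supported closed one-forms, and $\delta$ is the inclusion into $\Omega^1(M)$.
\end{itemize}
For $e\in E$, set $X_e=\pi^\sharp\delta e$. For a function $S$, let $\underline S$ mean $S$ in the first case and $dS$ in the second, so that $\delta\underline S=dS$ in both. The elements of $E$ supported in a compact set $L$ form a Fr\'echet space $E_L$.

\begin{definition}
A \emph{generator} supported in $L$ is a smooth curve $(e_s)_{s\in[0,1]}$ in $E_L$. Its \emph{flow} is the flow $\psi_s$ of the time-dependent vector field $X_{e_s}$, and we say that it \emph{generates} $\psi_1$. We write $G$ for the group of diffeomorphisms obtained in this way, and $\g=\{X_e\mid e\in E\}$.
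\end{definition}

Thus $G$ is $\Ham(M,\pi)$ or $\Ham_{\loc}(M,\pi)$, and we denote $\g$ by $\ham$ or $\ham_{\loc}$ accordingly. Elements of $G$ preserve $\pi$. If generators $a$ and $b$ have flows $\psi^a_s$ and $\psi^b_s$, then the chain rule shows that
\begin{equation}\label{eq:quotient}
  \psi_s:=\psi^a_s\circ(\psi^b_s)^{-1}\quad\text{is the flow of the generator}\quad a_s-(\psi_s)_*b_s .
\end{equation}

\begin{definition}
For compact $K\subseteq M$, let $G_K$ consist of the elements of $G$ that are the identity off $K$, and let $\g_K=\g\cap\X_K$. A \emph{smooth path} in $G_K$ is a family $(\varphi_t)_{t\in[0,1]}$ in $G_K$ such that $(t,x)\mapsto\varphi_t(x)$ is smooth. Its \emph{velocity} is $X_t=(\partial_t\varphi_t)\circ\varphi_t^{-1}\in\X_K$.
\end{definition}

We do not require an element of $G_K$ to have a generator supported in $K$. The closure of $\g_K$ in $\X_K$ is denoted $\ol{\g_K}$. Finally, fix compact sets $L_1\subseteq L_2\subseteq\cdots$ whose interiors cover $M$.

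\section{Poisson sprays}
\label{sec:spray}

\subsection{The symplectic realization}

Fix a torsion-free connection $\nabla$ on $M$, and let $p:T^*M\to M$ be the projection. The associated \emph{Poisson spray} is the vector field on $T^*M$ whose value at $\xi$ is the horizontal lift of $\pi^\sharp\xi$. Let $F_\tau$ be its local flow. A trajectory $a(\tau)=F_\tau(\xi)$ and its base path $\gamma=p\circ a$ satisfy
\begin{equation}\label{eq:geodesic}
  \dot\gamma=\pi^\sharp a,\qquad \nabla_\tau a=0 .
\end{equation}
The flow fixes the zero section, so near the zero section it is defined for $0\le\tau\le1$. With $\lambda$ the tautological one-form on $T^*M$, set
\begin{equation*}
  \theta=\int_0^1F_\tau^*\lambda\,d\tau,\qquad q=p\circ F_1 .
\end{equation*}
The next theorem is due to Crainic and M\u{a}rcu\c{t} \cite{CM} for the map $p$, and to Frejlich and M\u{a}rcu\c{t} \cite[Lemma 9 of the arXiv version]{FM} for the pair.

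\begin{theorem}\label{thm:realization}
On some open neighbourhood $U$ of the zero section, the form $d\theta$ is symplectic, and $p,q:U\to M$ are submersions whose fibres are symplectic orthogonals of each other. One of them is a Poisson map and the other is anti-Poisson.
\end{theorem}

For $\beta\in\Omega^1(M)$, define a vector field $V_\beta$ on $U$ by $\iota_{V_\beta}d\theta=q^*\beta$. Theorem \ref{thm:realization} gives
\begin{equation}\label{eq:V}
  dp(V_\beta)=0,\qquad dq(V_\beta)=(\pi^\sharp\beta)\circ q .
\end{equation}
The sign can be read off along the zero section. There $T(T^*M)=TM\oplus T^*M$ and $dF_\tau(Y,\xi)=(Y+\tau\pi^\sharp\xi,\xi)$. Hence $d\theta((0,\beta),(Y,\xi))=\beta(Y+\pi^\sharp\xi)$, so $V_\beta=(0,\beta)$, and $dq(0,\beta)=\pi^\sharp\beta$.

The following lemma is the usual description of Hamiltonian flows by Lagrangian bisections (compare \cite{Xu,Cos}).

\begin{lemma}\label{lem:bisection}
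Let $(\beta_s)_{s\in[0,1]}$ be a smooth family of one-forms on $M$. Let $W\subseteq M$ be the open set of points $x$ such that the integral curve $\alpha_s(x)$ of $V_{\beta_s}$ starting at $0_x$ exists in $U$ for $0\le s\le1$. Then each $\alpha_s$ is a one-form on $W$, the maps $\psi_s=q\circ\alpha_s$ are the flow of $\pi^\sharp\beta_s$ on $W$, and
\begin{equation}\label{eq:action}
  \alpha_1^*\theta=\int_0^1\psi_s^*\beta_s\,ds+dS,\qquad\text{where}\quad S=\int_0^1\theta(V_{\beta_s})\circ\alpha_s\,ds .
\end{equation}
If $\beta_s(x)=0$ for all $s$, then $x\in W$, $\alpha_1(x)=0$ and $S(x)=0$.
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq:V}. By Cartan's formula,
\begin{equation*}
  \frac{d}{ds}\alpha_s^*\theta=\alpha_s^*\bigl(q^*\beta_s+d(\theta(V_{\beta_s}))\bigr)=\psi_s^*\beta_s+d\bigl(\theta(V_{\beta_s})\circ\alpha_s\bigr).
\end{equation*}
Since $\alpha_0$ is the zero section, $\alpha_0^*\theta=0$, and integrating gives \eqref{eq:action}. If $\beta_s(x)=0$ for all $s$, then every $V_{\beta_s}$ vanishes at $0_x$, which gives the last claim.
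\end{proof}

\subsection{Two identities}

Fix an embedding of $M$ in a Euclidean space $\RR^N$. This lets us subtract maps into $M$, and view tangent vectors as elements of $\RR^N$.

Differentiating \eqref{eq:geodesic} shows that the velocity $v=\dot\gamma$ satisfies
\begin{equation}\label{eq:linear}
  \nabla_\tau v=(\nabla_v\pi)^\sharp a .
\end{equation}
Once the trajectory $a$ is fixed, this is a \emph{linear} equation for $v$. Let $R(\tau,\xi):T_{p(\xi)}M\to T_{\gamma(\tau)}M$ be its fundamental solution. It is smooth in $(\tau,\xi)$, it is the identity when $\xi=0$, and
\begin{equation}\label{eq:R}
  v(\tau)=R(\tau,\xi)\,\pi^\sharp\xi .
\end{equation}

\begin{lemma}\label{lem:displacement}
After shrinking $U$, there are linear maps $C(\xi):\RR^N\to T_{p(\xi)}M$, smooth in $\xi\in U$ and equal to the orthogonal projection when $\xi=0$, such that
\begin{equation*}
  \pi^\sharp\xi=C(\xi)\bigl(q(\xi)-p(\xi)\bigr).
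\end{equation*}
\end{lemma}

\begin{proof}
Integrating \eqref{eq:R} in $\RR^N$ gives $q(\xi)-p(\xi)=B(\xi)\pi^\sharp\xi$, where $B(\xi)=\int_0^1R(\tau,\xi)\,d\tau$. When $\xi=0$, the map $B(\xi)$ is the inclusion of $T_{p(\xi)}M$ in $\RR^N$. So it is injective near the zero section, and we take $C=(B^{\mathsf T}B)^{-1}B^{\mathsf T}$.
\end{proof}

\begin{lemma}\label{lem:primitive}
Let $\alpha$ be a one-form with values in $U$. Put $a_\tau=F_\tau\circ\alpha$ and $\gamma_\tau=p\circ a_\tau$, and let $v_\tau=R(\tau,\alpha)\pi^\sharp\alpha$, a vector field along $\gamma_\tau$. Then for every tangent vector $w$,
\begin{equation*}
  (\alpha^*\theta)(w)=\alpha(w)+\int_0^1(1-\tau)\,\langle a_\tau,\nabla_wv_\tau\rangle\,d\tau .
\end{equation*}
\end{lemma}

\begin{proof}
Let $f(\tau)=(a_\tau^*\lambda)(w)=\langle a_\tau,d\gamma_\tau(w)\rangle$. Then $f(0)=\alpha(w)$ and $(\alpha^*\theta)(w)=\int_0^1f(\tau)\,d\tau$. By \eqref{eq:R}, $v_\tau=\partial_\tau\gamma_\tau$. Since $a_\tau$ is parallel in $\tau$ and $\nabla$ is torsion-free,
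\begin{equation*}
  f'(\tau)=\langle a_\tau,\nabla_\tau d\gamma_\tau(w)\rangle=\langle a_\tau,\nabla_wv_\tau\rangle .
\end{equation*}
Now use $\int_0^1f(\tau)\,d\tau=f(0)+\int_0^1(1-\tau)f'(\tau)\,d\tau$.
\end{proof}

\section{Paths of Hamiltonian diffeomorphisms}
\label{sec:paths}

\subsection{Velocities of smooth paths}

This subsection proves \ref{item:A}. We first show that almost every member of a family in $G$ is approached by other members through small generators (Lemma \ref{lem:countable}). We then show that a limit of difference quotients of diffeomorphisms with small generators lies in $\ol{\g_K}$ (Proposition \ref{prop:limit}). For the reverse inclusion, we pass a smooth curve through a rapidly convergent sequence (Lemma \ref{lem:curve}).

\begin{lemma}\label{lem:countable}
Let $T\subseteq\RR$, and let $(\varphi_t)_{t\in T}$ be any family of elements of $G$. For all but countably many $t\in T$, there are times $t_n\in T\smallsetminus\{t\}$ and generators $e^n$, supported in one compact set, such that $t_n\to t$, $e^n\to0$, and $e^n$ generates $\varphi_{t_n}\varphi_t^{-1}$.
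\end{lemma}

\begin{proof}
Let $P_j$ be the space of generators supported in $L_j$, with the $C^\infty$ topology on $[0,1]\times M$. It is metrizable and second-countable. For each $t\in T$, choose an index $j(t)$ and an element $c^t\in P_{j(t)}$ that generates $\varphi_t$. Set
\begin{equation*}
  \Gamma_j=\{(t,c^t)\mid j(t)=j\}\subseteq\RR\times P_j .
\end{equation*}
A second-countable space has only countably many isolated points. So for all but countably many $t$, the point $(t,c^t)$ is not isolated in $\Gamma_{j(t)}$. For such $t$ there are $t_n\ne t$ with $t_n\to t$ and $c^{t_n}\to c^t$ in $P_{j(t)}$.

Apply \eqref{eq:quotient} with $a=c^{t_n}$ and $b=c^t$. Flows depend continuously on their generators, so the resulting isotopies $\psi^n_s$ converge to the identity. Their generators $e^n_s=c^{t_n}_s-(\psi^n_s)_*c^t_s$ are supported in $L_{j(t)}$ and tend to zero.
\end{proof}

\begin{proposition}\label{prop:limit}
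Let $e^n\to0$ be generators supported in one compact set $L$, and suppose that $e^n$ generates $\psi^n\in G_K$. Let $\varepsilon_n$ be nonzero numbers, and suppose that $(\psi^n-\id)/\varepsilon_n$ converges in $C^\infty(M,\RR^N)$ to a vector field $X$. Then $X\in\ol{\g_K}$.
\end{proposition}

Note that no relation is assumed between $\varepsilon_n$ and the size of $e^n$.

\begin{proof}
Apply Lemma \ref{lem:bisection} to $\beta_s=\delta e^n_s$. The vector fields $V_{\beta_s}$ tend to zero on $U$, and they vanish at $0_x$ for $x\notin L$. Hence $W=M$ for large $n$. We obtain one-forms $\alpha^n:=\alpha_1$ and functions $S^n$, all supported in $L$, such that $\alpha^n\to0$ and $q\circ\alpha^n=\psi^n$. Let $\psi^n_s$ be the flow of $e^n$. By \eqref{eq:action},
\begin{equation*}
  (\alpha^n)^*\theta=\delta f^n,\qquad\text{where}\quad f^n=\int_0^1(\psi^n_s)^*e^n_s\,ds+\underline{S^n}\in E_L .
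\end{equation*}
We claim that $X_{f^n}/\varepsilon_n$ lies in $\g_K$ and converges to $X$.

Set $Y_n=\pi^\sharp\alpha^n/\varepsilon_n$. By Lemma \ref{lem:displacement},
\begin{equation*}
  Y_n=C(\alpha^n)\,\frac{\psi^n-\id}{\varepsilon_n}.
\end{equation*}
Since $\alpha^n\to0$, we get $Y_n\to X$. Next, Lemma \ref{lem:primitive} gives
\begin{equation}\label{eq:error}
  \frac{\delta f^n-\alpha^n}{\varepsilon_n}=\int_0^1(1-\tau)\,\bigl\langle F_\tau\circ\alpha^n,\ \nabla\bigl(R(\tau,\alpha^n)Y_n\bigr)\bigr\rangle\,d\tau .
\end{equation}
The maps $F_\tau\circ\alpha^n:M\to T^*M$ converge to the zero section, and the maps $R(\tau,\alpha^n)Y_n:M\to TM$ converge to $X$. In both cases the convergence holds with all derivatives, uniformly in $\tau$. So \eqref{eq:error} tends to zero. Applying $\pi^\sharp$ shows that $X_{f^n}/\varepsilon_n-Y_n\to0$, and hence $X_{f^n}/\varepsilon_n\to X$.

It remains to check supports. On the open set $M\smallsetminus K$ we have $\psi^n=\id$, so $Y_n=0$ there. Then \eqref{eq:error} vanishes on this set as well, and $X_{f^n}=\pi^\sharp\alpha^n=0$ on it.
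\end{proof}

\begin{lemma}\label{lem:curve}
For each $X\in\ol{\g_K}$, there is a smooth curve $(Y_t)_{t\in[0,1]}$ in $\X_K$ such that $Y_0=X$ and $Y_t\in\g_K$ for $t>0$.
\end{lemma}

\begin{proof}
Choose $X_n\in\g_K$ with $\|X_n-X\|_{C^n}\le2^{-n^2}$. Choose a smooth function $\rho$ with support in $(1/2,2)$ such that $\sum_{n\in\ZZ}\rho(2^nt)=1$ for $t>0$. Put
\begin{equation*}
  Y_t=X+\sum_{n\ge0}\rho(2^nt)(X_n-X).
\end{equation*}
For fixed $r$, the $n$-th term has $C^r$ norm $O(2^{nr-n^2})$ on $[0,1]\times M$. So the sum is smooth, and $Y_0=X$. For $0<t\le1$, the field $Y_t=\sum_{n\ge0}\rho(2^nt)X_n$ is a finite linear combination of elements of $\g_K$.
\end{proof}

\begin{theorem}\label{thm:velocity}
Let $(M,\pi)$ be a Poisson manifold, and let $K\subseteq M$ be compact. The velocity of a smooth path in $G_K$ lies in $\ol{\g_K}$ at every time. Conversely, every element of $\ol{\g_K}$ is the initial velocity of a smooth path in $G_K$ that starts at the identity.
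\end{theorem}

\begin{proof}
Let $\varphi_t$ be a smooth path in $G_K$ with velocity $X_t$. Take $t$ outside the countable set excluded by Lemma \ref{lem:countable}, and let $t_n$ and $e^n$ be as in that lemma. By Taylor's formula,
\begin{equation*}
  \frac{\varphi_{t_n}\circ\varphi_t^{-1}-\id}{t_n-t}\longrightarrow X_t\qquad\text{in }C^\infty(M,\RR^N).
\end{equation*}
Proposition \ref{prop:limit} gives $X_t\in\ol{\g_K}$. These times $t$ are dense in $[0,1]$, and $t\mapsto X_t$ is continuous. Therefore $X_t\in\ol{\g_K}$ for all $t$.

Conversely, given $X\in\ol{\g_K}$, take $Y_t$ from Lemma \ref{lem:curve}, and let $\varphi_t$ be the time-one flow of the autonomous vector field $tY_t$. We have $tY_t\in\g_K$ for every $t$, including $t=0$. So $\varphi_t$ is a smooth path in $G_K$. It starts at the identity with velocity $Y_0=X$.
\end{proof}

\subsection{Poisson manifolds with property (H)}

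We now deduce \ref{item:B}. In the theorem below, (b) and (c) are positive answers to the two questions in the introduction, and (d) is property (H).

\begin{theorem}\label{thm:criterion}
For a Poisson manifold $(M,\pi)$ and a compact set $K\subseteq M$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\g_K$ is closed in $\X_K$.
\item The velocity of every smooth path in $G_K$ lies in $\g$ at every time.
\item Every smooth curve $(X_t)_{t\in[0,1]}$ in $\X_K$ with values in $\g$ has the form $X_t=X_{e_t}$ for a generator $e$.
\item Every smooth path in $G_K$ that starts at the identity is the flow of a generator.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:velocity} shows that (a) and (b) are equivalent, and that (d) implies (a).

Assume (a), so that $\g_K$ is a Fr\'echet space. It is the union of the images of the continuous linear maps
\begin{equation*}
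  \{e\in E_{L_j}\mid X_e\in\X_K\}\longrightarrow\g_K,\qquad e\mapsto X_e,
\end{equation*}
whose domains are Fr\'echet spaces. By the Baire category theorem, one of the images is not meagre. That map is onto by Lemma \ref{lem:frechet}(a), and smooth curves lift through it by Lemma \ref{lem:frechet}(c). This proves (c). Together, (b) and (c) give (d).

Finally, assume (c). Let $X\in\ol{\g_K}$, and take $Y_t$ from Lemma \ref{lem:curve}. The curve $tY_t$ has values in $\g_K$, so $tY_t=X_{e_t}$ for a generator $e$. Differentiating at $t=0$ gives $X=X_{\dot e_0}\in\g$. This proves (a).
\end{proof}

\begin{remark}
When $\g_K$ is closed, the same proof applies to smooth families $\varphi_z\in G_K$ with $z\in[-1,1]^m$ and $\varphi_0=\id$. The velocities of the paths $s\mapsto\varphi_{sz}$ are smooth in $(s,z)$ and lie in $\g_K$. By Lemma \ref{lem:frechet}(c), $\varphi_z$ has a generator that depends smoothly on $z$.
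\end{remark}

Recall that $H^1_\pi(M)$ is the space of Poisson vector fields modulo the Hamiltonian ones. We give it the quotient topology.

\begin{corollary}\label{cor:closed}
Let $M$ be closed, and take $K=M$. In both the Hamiltonian and the locally Hamiltonian case, the conditions of Theorem \ref{thm:criterion} hold if and only if $H^1_\pi(M)$ is Hausdorff. In particular, they hold if $H^1_\pi(M)$ is finite-dimensional.
\end{corollary}

\begin{proof}
The Poisson vector fields form a closed subspace of $\X_M$. So $H^1_\pi(M)$ is Hausdorff if and only if $\ham$ is closed. Since $H^1(M;\RR)$ is finite-dimensional, $\ham$ has finite codimension in $\ham_{\loc}$. Hence if $\ham$ is closed, so is $\ham_{\loc}$. The converse and the last claim follow from Lemma \ref{lem:frechet}(b), applied to the map $f\mapsto X_f$.
\end{proof}

\begin{corollary}\label{cor:analytic}
Suppose that the even-dimensional manifold $M$ is covered by connected charts, in each of which the Pfaffian $\Pf(\pi)$ is the product of a nowhere vanishing smooth function and a real-analytic function that is not identically zero. Then the conditions of Theorem \ref{thm:criterion} hold for every $K$, in both cases.
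\end{corollary}

\begin{proof}
By \L ojasiewicz's division theorem, a real-analytic function generates a closed ideal of smooth functions \cite[Chapter VI]{Mal}. So in each chart, multiplication by $\Pf(\pi)$ is injective with closed image. By the open mapping theorem, it is a homeomorphism onto that image. In each chart there is also a matrix $A$ of smooth functions, the Pfaffian adjugate, with $A\,\pi^\sharp=\Pf(\pi)\id$.

Suppose that $X_{e_n}\in\g_K$ converges to $X$. In each chart $\Pf(\pi)\,\delta e_n=AX_{e_n}$ converges, and hence so does $\delta e_n$. The limit $\beta$ is a closed one-form on $M$ with $\pi^\sharp\beta=X$. Since $\pi$ is nondegenerate on a dense set, the forms $\delta e_n$ and $\beta$ vanish off $K$. This settles the locally Hamiltonian case. In the Hamiltonian case, each $\delta e_n$ pairs to zero with every closed twisted form of complementary degree, and so does $\beta$. By Poincar\'e duality, $\beta$ is the differential of a compactly supported function.
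\end{proof}

Corollary \ref{cor:analytic} covers symplectic and log-symplectic manifolds, and all real-analytic Poisson structures that are nondegenerate on a dense set. We now give two examples in which property (H) fails. The first rests on the classical small divisor problem for a linear foliation of a torus.

\begin{example}\label{ex:torus}
Let $M=(\RR/2\pi\ZZ)^3$, let $D=\partial_x+\mu\partial_y$, and let $\pi=D\wedge\partial_z$. Then
\begin{equation*}
  X_f=(Df)\,\partial_z-(\partial_zf)\,D .
\end{equation*}
On the Fourier mode with frequency $k\in\ZZ^3$, the map $f\mapsto X_f$ is multiplication by the vector $i(k_1+\mu k_2)\partial_z-ik_3D$. If $\mu$ is not a Liouville number, then whenever this vector is nonzero its length is at least $c(1+|k|)^{-r}$, for fixed constants $c,r>0$. Dividing Fourier coefficients by it preserves rapid decay. So $\ham$ is closed, and property (H) holds.

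Now let $\mu$ be a Liouville number. Choose $k_n=(a_n,b_n)\in\ZZ^2$, with strictly increasing maximum norms $|k_n|\ge2$, such that $\sigma_n=a_n+\mu b_n$ satisfies $0<|\sigma_n|\le|k_n|^{-n^2}$. Put $m_n=|k_n|^n$, and
\begin{equation*}
  h_t=\sum_n\frac1{m_n}\sin(a_nx+b_ny+m_nt),\qquad
  w_t=Dh_t=\sum_n\frac{\sigma_n}{m_n}\cos(a_nx+b_ny+m_nt).
\end{equation*}
For each fixed $t$, the function $h_t$ is smooth. The function $w_t$ is smooth jointly in $(t,x,y)$, because $\sum_n|\sigma_n|m_n^r<\infty$ for every $r$. The time-one flow of $X_{h_t}$ is
\begin{equation*}
  \varphi_t(x,y,z)=(x,\,y,\,z+w_t(x,y)).
\end{equation*}
So $\varphi_t$ is a smooth loop in $\Ham(M,\pi)$, of period $2\pi$, with velocity $(\partial_tw_t)\,\partial_z$.

This velocity is not locally Hamiltonian at any time. Indeed, a closed one-form on $M$ is $df$ plus a constant form. If it gave the velocity at time $t$, then $Df-\partial_tw_t$ would be constant. The Fourier coefficient of $f$ at $(a_n,b_n,0)$ would then have modulus $1/2$ for every $n$, which is impossible.
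\end{example}

\begin{example}\label{ex:ball}
Let $M$ be any manifold of dimension $m\ge2$, and take a chart with image $\RR^m$. Let $\kappa=1-|x|^2$. Define
\begin{equation*}
  \pi=e^{-1/\kappa}\,\partial_1\wedge\partial_2,\qquad
  Y_t=\frac{e^{-1/\kappa}}{\kappa+t^2}\,(x_1\partial_2-x_2\partial_1)
\end{equation*}
on the open unit ball, and extend both by zero. Then $\pi$ is a Poisson structure, and $Y_t$ is smooth jointly in $t$ and the point of $M$.

For $t\ne0$, the field $Y_t$ is generated by any compactly supported function that equals $-\frac12\log(\kappa+t^2)$ on the closed ball. But $Y_0$ is not locally Hamiltonian. A closed form generating it would have a primitive on the chart. On the leaf through the origin, that primitive would equal $-\frac12\log\kappa$ up to a constant, and so would be unbounded on the ball.

Hence the time-one flows of the fields $tY_t$ form a smooth path in $\Ham(M,\pi)$ whose initial velocity is not locally Hamiltonian. Moreover, $tY_t$ is Hamiltonian for every $t$, but it is not generated by a smooth time-dependent function.
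\end{example}

\subsection{One-parameter subgroups}

We finish with \ref{item:C}. Theorem \ref{thm:velocity} only places the generator of a one-parameter subgroup in the closure of $\g$. To remove the closure, we enlarge $M$ so that the given vector field becomes Hamiltonian, and then use the identities of Section \ref{sec:spray} exactly, without passing to a limit.

\begin{theorem}\label{thm:flow}
Let $X$ be a complete vector field on a Poisson manifold $(M,\pi)$, with flow $\varphi_t$. If $\varphi_t\in G$ for uncountably many $t$, then $X\in\g$.
\end{theorem}

\begin{proof}
The set $T=\{t\mid\varphi_t\in G\}$ is an uncountable subgroup of $\RR$, so it is dense. Hence $X$ is a Poisson vector field. Uncountably many of the $\varphi_t$ are the identity off one of the sets $L_j$. A point with uncountably many periods is a zero of $X$, so $X$ has compact support.

By Lemma \ref{lem:countable}, there are nonzero numbers $\varepsilon_n\to0$ and generators $c^n\to0$, supported in one compact set $L$, such that $c^n$ generates $\varphi_{\varepsilon_n}$. Enlarge $L$ so that it contains the support of $X$. Let $\psi^n_s$ be the flow of $c^n$, and put
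\begin{equation*}
  \chi^n_s=\varphi_{-s\varepsilon_n}\circ\psi^n_s,\qquad e^n_s=(\varphi_{-s\varepsilon_n})_*c^n_s .
\end{equation*}
Then $e^n\to0$ is supported in $L$, the isotopy $\chi^n_s$ is the flow of $X_{e^n_s}-\varepsilon_nX$, and $\chi^n_1=\id$. We will take $n$ large, and we drop it from the notation.

\smallskip\noindent\textbf{The enlarged manifold.} Let $\hat M=M\times\RR$, with coordinate $u$ on $\RR$, and let $\hat\pi=\pi+X\wedge\partial_u$. This is a Poisson structure because $X$ preserves $\pi$. For $\xi\in T^*M$ and $c\in\RR$,
\begin{equation}\label{eq:hat}
  \hat\pi^\sharp(\xi+c\,du)=\pi^\sharp\xi-cX+\xi(X)\,\partial_u .
\end{equation}
We use the constructions of Section \ref{sec:spray} on $\hat M$, with the product connection, and mark them with hats. They are invariant under translation in $u$. Replacing $\hat U$ by the union of its translates, we may assume that it is invariant too.

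Consider the closed forms $\hat\beta_s=\delta e_s+\varepsilon\,du$. By \eqref{eq:hat}, the flow of $\hat\pi^\sharp\hat\beta_s$ has the form
\begin{equation*}
  (x,u)\mapsto(\chi_s(x),\,u+g_s(x)),
\end{equation*}
where $g_s$ vanishes off $L$. Fix a relatively compact open set $O\supseteq L$. For large $n$, Lemma \ref{lem:bisection} applies over $O\times\RR$. It gives a translation-invariant one-form $\hat\alpha:=\hat\alpha_1$, which tends to zero uniformly as $n\to\infty$, and a function $\hat S$ that does not depend on $u$. Write $\hat\alpha=\alpha+c\,du$, where $\alpha\in\Omega^1(O)$ and $c\in C^\infty(O)$. Equation \eqref{eq:action} becomes
\begin{equation}\label{eq:first}
  \hat\alpha^*\hat\theta=\delta f+\varepsilon\,du,\qquad\text{where}\quad
  f=\int_0^1\bigl(\chi_s^*e_s+\varepsilon\,\underline{g_s}\bigr)\,ds+\underline{\hat S}\quad\text{on }O.
\end{equation}

\smallskip\noindent\textbf{The spray trajectories do not move in $M$.} Let $\hat a(\tau)$ be the spray trajectory starting at a covector $\hat\xi$ over $(x,u)$, and let $v$ be the $M$-component of the velocity of its base path. Since $\nabla_{\partial_u}\hat\pi=0$, equation \eqref{eq:linear} gives
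\begin{equation*}
  \nabla_\tau v=d\pr_M\bigl((\nabla_v\hat\pi)^\sharp\hat a\bigr),
\end{equation*}
which is a linear equation for $v$ alone. As in Lemma \ref{lem:displacement}, it follows that
\begin{equation*}
  \pr_M\hat q(\hat\xi)-x=\hat B(\hat\xi)\,v(0),
\end{equation*}
where $\hat B(\hat\xi):T_xM\to\RR^N$ is linear, smooth in $\hat\xi$, translation-invariant, and equal to the inclusion when $\hat\xi=0$. So $\hat B(\hat\xi)$ is injective for all sufficiently small $\hat\xi$ over $\ol O\times\RR$.

Take $\hat\xi=\hat\alpha(x,u)$ with $n$ large. Then $\pr_M\hat q(\hat\xi)=\chi_1(x)=x$. Therefore $v(0)=0$, and $v$ vanishes identically. By \eqref{eq:hat}, the equation $v(0)=0$ says that
\begin{equation}\label{eq:second}
  \pi^\sharp\alpha=cX\quad\text{on }O.
\end{equation}
Moreover, with $h=\alpha(X)$, the trajectory is the covector $\alpha(x)+c(x)\,du$ at the moving point $(x,u+\tau h(x))$. Hence
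\begin{equation*}
  \hat\alpha^*\hat\theta=\int_0^1\bigl(\alpha+c\,(du+\tau\,dh)\bigr)\,d\tau=\alpha+c\,du+\tfrac12c\,dh .
\end{equation*}
Comparing the coefficients of $du$ with \eqref{eq:first} gives $c=\varepsilon$. Then \eqref{eq:second} gives $\varepsilon h=\alpha(\pi^\sharp\alpha)=0$, so $h=0$. We conclude that $\alpha=\delta f$, and so $\varepsilon X=X_f$ on $O$.

\smallskip\noindent\textbf{The support of $f$.} It remains to show that $f$ vanishes on $O\smallsetminus L$. The terms $\chi_s^*e_s$ and $g_s$ vanish there, so we only need to consider $\hat S$.

Over $(M\smallsetminus L)\times\RR$, we have $\hat\beta_s=\varepsilon\,du$, and $\hat\pi$ is the product of $\pi$ with the zero structure on $\RR$. The multiples of $du$ over this set are fixed by the spray, so nearby trajectories stay over it. Let $\eta$ be the fibre coordinate dual to $u$. Near these covectors, we therefore have $\hat\theta=\theta+\eta\,du$ and $\hat q^*du=du$. It follows that $\hat V_{\hat\beta_s}=\varepsilon\,\partial_\eta$ there. Its integral curve from the zero section is $s\mapsto s\varepsilon\,du$, and $\hat\theta(\partial_\eta)=0$. So $\hat S=0$ on $O\smallsetminus L$.

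Thus $f$ extends by zero to an element of $E_L$, and $X=X_{f/\varepsilon}$ on all of $M$.
\end{proof}

For a closed symplectic manifold, Ono \cite{Ono} proved that the Hamiltonian group is $C^1$-closed in the symplectomorphism group. Our last result shows that the Poisson analogue fails whenever property (H) does. We call $G$ an \emph{initial Lie subgroup} of $\Diff(M)$ if it carries a Lie group structure, modelled on a locally convex space, such that $G$ acts smoothly on $M$ and every smooth path in our sense is a smooth curve in $G$.

\begin{corollary}\label{cor:notclosed}
Let $M$ be closed, and suppose that $H^1_\pi(M)$ is not Hausdorff. Then $G$ is not $C^\infty$-closed in $\Diff(M)$, and it is not an initial Lie subgroup with an exponential map.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:closed}, there is some $X\in\ol\g\smallsetminus\g$. Its flow $\varphi_t$ is a limit of flows of elements of $\g$, so it lies in the closure of $G$ for every $t$. By Theorem \ref{thm:flow}, it lies in $G$ for only countably many $t$. Hence $G$ is not closed.

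Suppose that $G$ were an initial Lie subgroup with an exponential map. By Theorem \ref{thm:velocity}, $X$ is the initial velocity of a smooth curve in $G$ starting at the identity. The one-parameter subgroup with the same tangent vector would act on $M$ as the flow of $X$. This contradicts Theorem \ref{thm:flow}.
\end{proof}

\appendix

\section{Fr\'echet spaces}
\label{sec:frechet}

Here are the standard facts used in Section \ref{sec:paths}.

\begin{lemma}\label{lem:frechet}
Let $A:F\to F'$ be a continuous linear map between Fr\'echet spaces.
\begin{enumerate}[label=(\alph*)]
\item If $A(F)$ is not meagre, then $A$ is onto and open.
\item If $A(F)$ has finite codimension, then it is closed.
\item If $A$ is onto and $Q$ is a compact cube, then every smooth map $Q\to F'$ lifts to a smooth map $Q\to F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the open mapping theorem \cite[Theorem 2.11]{Rud}. For (b), let $Z$ be a finite-dimensional complement of $A(F)$. The continuous bijection $(F/\ker A)\oplus Z\to F'$ is a homeomorphism by (a), and it takes the first summand onto $A(F)$. For (c), the space $C^\infty(Q,F)$ is the completed projective tensor product of $C^\infty(Q)$ and $F$, and this product preserves surjections of Fr\'echet spaces \cite[Chapters 43, 44, 50 and 51]{Tre}.
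\end{proof}

\end{document}
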